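\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Os}{\Omega_s}
\newcommand{\Of}{\Omega_f}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{sett}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
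\numberwithin{equation}{section}

\title[Sharp energy decay for the Stokes--Lam\'e system]
{Sharp energy decay for the Stokes--Lam\'e system and the Dirichlet-to-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast viscosity damps an elastic body immersed in an incompressible fluid. For the linear Stokes--Lam\'e system in dimension $d\ge2$ and an open and dense set of smooth bodies, the energy of classical solutions approaches its limit at the rate $o(t^{-2})$. No body admits a better exponent. In contrast to the simplified heat--wave model, the shape matters: for a ball the optimal exponent is $1$, and this is the worst case among convex bodies. The proof uses Dirichlet operators to split the system into a clamped body and the Dirichlet-to-Neumann operator of the fluid. This reduces the problem to one about pressure waves travelling along the double normals of the body.
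\end{abstract}
\maketitle

\section{Introduction}

The coupling of the Stokes equations with linear elasticity across a fixed interface is the basic linear model of fluid--structure interaction, see \cite{Lio:69}, \cite{DGHL:03}, \cite{AT:09}. A solid $\Os$ with boundary $\Gamma$ and outer normal $\nu$ lies in a container $\Omega$, and the fluid fills $\Of=\Omega\setminus\overline{\Os}$. The fluid velocity $u$, the pressure $p$ and the displacement $w$ satisfy
\begin{equation}\label{eq:fsi}
\begin{cases}
u_t=\dv\sigma_f(u,p),\quad \dv u=0&\text{in }\Of,\\
w_{tt}=\dv\sigma(w)&\text{in }\Os,\\
u=w_t,\quad\sigma_f(u,p)\nu=\sigma(w)\nu&\text{on }\Gamma,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma_f$ and $\sigma$ are the viscous and the elastic stress. Only the fluid dissipates energy, and we ask at which rate the total energy $E(t)$ decays.

\smallskip
This question has mostly been studied for a simplified model, in which the heat and the wave equation replace the Stokes and the Lam\'e system. Polynomial decay of classical solutions was proved by Rauch, Zhang and Zuazua \cite{RZZ:05}, \cite{ZZ:07}. Duyckaerts \cite{Duy:07} obtained every exponent below $2$, and Avalos, Lasiecka and Triggiani \cite{ALT:16} reached $E(t)=o(t^{-2})$. The passage to the physical model is among the open problems in \cite{ZZ:07}. With a Stokes fluid there may be undamped oscillations, which solve an overdetermined eigenvalue problem in the solid, see \cite{AT:07}, \cite{DL:22}. One therefore has to estimate $E(t)-E_\infty$, where $E_\infty$ is the energy of the undamped part. For a Stokes--wave version of \eqref{eq:fsi}, Avalos and Triggiani \cite{AT:13} proved a polynomial rate under geometric conditions which exclude the ball. To our knowledge the sharp rate has not been found for any model of this type with an incompressible fluid.

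\smallskip
A formal computation in a half-space shows why the pressure changes the problem. Apply to the fluid a unit load with time frequency $\tau$ and tangential frequency $\xi$, where $|\xi|\lesssim\tau$. For the heat equation the dissipated power is always at least of order $\tau^{-1}$, which corresponds to the rate $t^{-2}$. In a Stokes fluid, a normal load with $|\xi|^2\ll\tau$ drives an almost potential flow and dissipates only about $|\xi|^3\tau^{-2}$. So everything depends on whether a vibrating solid can exert a purely normal load with $|\xi|\ll\tau^{1/3}$.

\smallskip
To make this rigorous we use an idea of Binz and Engel \cite{BE:19}. They treat Wentzell boundary conditions by subtracting from each state the solution of a Dirichlet problem. What remains is an operator with Dirichlet conditions and a Dirichlet-to-Neumann operator, coupled through terms that can be absorbed. They also express the effect of a lower order term on the Dirichlet-to-Neumann operator through the Dirichlet resolvent \cite[Sect.~4]{BE:19}. We apply the first device in the solid and the second in the fluid. A weakly damped state of \eqref{eq:fsi} then becomes an approximate eigenfunction of the \emph{clamped} solid whose traction is normal and varies slowly.

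\smallskip
We show that such a traction must concentrate at the end points of double normals of $\Gamma$, and that generic double normals cannot carry it. This gives $E(t)-E_\infty=o(t^{-2})$ for a generic solid, convex or not, and the exponent $2$ cannot be improved for any solid. For every convex solid we obtain $o(t^{-1})$, and for the ball the exponent $1$ is optimal. Rays which meet the boundary perpendicularly also obstruct decay in thermoelasticity \cite{LZ:99}, although there they carry shear waves.

\smallskip
Section~\ref{sec:set} introduces the semigroup and the boundary operators. In Section~\ref{sec:main} we state the main result, Theorem~\ref{thm:main}, and decouple the system. The clamped solid is studied in Section~\ref{sec:clamped}, which completes the proof of the upper bounds. Section~\ref{sec:ex} contains the lower bounds and shows that our geometric assumption is generic.

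\section{The Setting}\label{sec:set}

Function spaces are complex and consist of vector fields unless the context says otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$-products and norms over domains, and $\la\cdot,\cdot\ra$ and $\|\cdot\|_\Gamma$ for those over $\Gamma$. The densities and the viscosity are set to one.

\begin{sett}
Let $d\ge2$. We are given
\begin{enumerate}[(i)]
\item bounded connected open sets $\Os\Subset\Omega\subset\R^d$ with $C^\infty$-boundaries such that $\Of$ is connected;
\item constants $\mu>0$ and $\lambda>-2\mu/d$, and the stresses
\[
\sigma(w)=2\mu\,\eps(w)+\lambda(\dv w)\Id,\qquad \sigma_f(u,p)=2\eps(u)-p\Id,
\]
where $\eps(w)$ is the symmetric part of $\nabla w$;
\item the Lam\'e operator $\sL:=\dv\sigma$ and the forms
\[
a(w,\Phi):=\int_{\Os}\sigma(w):\overline{\eps(\Phi)},\qquad
b(v,\Phi):=2\int_{\Of}\eps(v):\overline{\eps(\Phi)}.
\]
\end{enumerate}
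\end{sett}

We combine $w_t$ and $u$ into one velocity field $v$ on $\Omega$. Let
\[
V:=\{v\in H^1_0(\Omega):\dv v=0\text{ in }\Of\}
\]
and let $H$ be the closure of $V$ in $L^2(\Omega)$. Let $W$ be $H^1(\Os)$ modulo rigid motions, with inner product $a$. Since $\Of$ is connected, the traces on $\Gamma$ of the fields in $V$ form the space
\[
H^{1/2}_*:=\{\varphi\in H^{1/2}(\Gamma):\la\varphi,\nu\ra=0\}.
\]
Hence their restrictions to $\Os$ form the orthogonal complement in $W$ of the dilation $\id(x)=x$.

On $X:=W\times H$ we define $A(w,v):=(v|_{\Os},v')$ for those $(w,v)\in W\times V$ for which there is $v'\in H$ with $(v',\Phi)=-a(w,\Phi)-b(v,\Phi)$ for all $\Phi\in V$. For $\tau\in\R$ and $\mathbf x=(w,v)$ the equation $(i\tau-A)\mathbf x=(g,f)$ thus reads
\begin{equation}\label{eq:res}
i\tau w-v=g\ \text{ in }W,\qquad
i\tau(v,\Phi)+a(w,\Phi)+b(v,\Phi)=(f,\Phi)\quad\text{for all }\Phi\in V.
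\end{equation}
By Korn's inequality,
\begin{equation}\label{eq:diss}
c\,\|v\|_{H^1(\Of)}^2\le b(v,v)=\Re\bigl((i\tau-A)\mathbf x,\mathbf x\bigr)_X .
\end{equation}
The Lax--Milgram lemma shows that $1-A$ is surjective. So $A$ generates a contraction semigroup $(T(t))_{t\ge0}$, which solves \eqref{eq:fsi}. The energy is $E(t)=\frac12\|T(t)\mathbf x\|_X^2$, and the solution is \emph{classical} if $\mathbf x\in D(A)$.

\begin{nota}\label{nota}
Let $\rho:=\dist(\cdot,\Gamma)$ and fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. On either side of $\Gamma$ we have
\begin{equation}\label{eq:layer}
\|\Phi\|_{L^2(\{\rho<\delta\})}\le C\delta^{1/2}\|\Phi\|_{H^1}.
\end{equation}

(i) The \emph{clamped operator} $\sL_0\subset\sL$ has domain $H^2(\Os)\cap H^1_0(\Os)$. It is self-adjoint and negative with compact resolvent. For $z\in D(\sL_0)$,
\[
\sigma(z)\nu=M\partial_\nu z,\qquad M:=\mu\Id+(\lambda+\mu)\,\nu\otimes\nu .
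\]
The matrix $M$ is positive definite and $M\nu=c_p^2\nu$, where $c_p:=\sqrt{\lambda+2\mu}$.

(ii) For $\tau\ge1$ put $\|z\|_\tau^2:=a(z,z)+\tau^2\|z\|^2$ on $H^1(\Os)$. The \emph{Dirichlet operator of the solid} maps $\varphi\in H^{1/2}(\Gamma)$ to the solution $y=D_\tau\varphi$ of $\sL y=\tau^2y$, $y|_\Gamma=\varphi$. This solution minimizes $\|\cdot\|_\tau$ among all extensions of $\varphi$. Comparing it with a fixed $H^1$-extension multiplied by $\zeta(\tau\rho)$ and using \eqref{eq:layer}, we get
\begin{equation}\label{eq:Dtau}
\|D_\tau\varphi\|_\tau\le C\tau^{1/2}\|\varphi\|_{H^{1/2}(\Gamma)}.
\end{equation}

(iii) The \emph{Dirichlet operator of the fluid} $S:H^{1/2}_*\to H^1(\Of)$ maps $\varphi$ to the stationary Stokes flow which equals $\varphi$ on $\Gamma$ and $0$ on $\partial\Omega$. The \emph{Dirichlet-to-Neumann operator} $N:H^{1/2}_*\to H^{-1/2}(\Gamma)$ is the bounded operator given by $\la N\varphi,\nu\ra=0$ and $\la N\varphi,\varphi'\ra=b(S\varphi,S\varphi')$ for $\varphi'\in H^{1/2}_*$.

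(iv) For $F\in L^2(\Of)$ let $U\in H^1_0(\Of)$ and $q$ solve $-\dv\sigma_f(U,q)=F$, $\dv U=0$, $\int q=0$. Put $BF:=\sigma_f(U,q)\nu$ on $\Gamma$. Green's formula and the regularity theory of the Stokes system \cite[Thm.~IV.6.1]{Gal:11} give
\begin{equation}\label{eq:B}
(F,S\varphi)=\la BF,\varphi\ra,\qquad
\|BF\|_{H^{j+1/2}(\Gamma)}\le C\|F\|_{H^j(\Of)}\quad(j=0,1).
\end{equation}
\end{nota}

We need two classical multiplier estimates of Rellich type.

\begin{lem}\label{lem:rellich}
Let $\tau\ge1$, $z\in D(\sL_0)$ and $G:=(\sL+\tau^2)z$.
\begin{enumerate}[(i)]
\item $\|\sigma(z)\nu\|_\Gamma\le C(\|z\|_\tau+\|G\|)$.
\item If $z\in C^\infty(\overline{\Os})$, then
$\tau^2\|z\|^2\le C\bigl(\|\sigma(z)\nu\|_\Gamma^2+\|G\|\,\|z\|_{H^1}+\|G\|_{H^1}\|z\|\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $n$ be a smooth extension of $\nu$. Integration by parts gives
\[
2\Re(G,n\cdot\nabla z)=\la M\partial_\nu z,\partial_\nu z\ra+O(\|z\|_\tau^2).
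\]
(ii). The field $y=x\cdot\nabla z$ satisfies $(\sL+\tau^2)y=x\cdot\nabla G+2G-2\tau^2z$. By Green's formula,
\[
\la M\partial_\nu z,(x\cdot\nu)\partial_\nu z\ra=(G,y)-(z,x\cdot\nabla G+2G)+2\tau^2\|z\|^2.\qedhere
\]
\end{proof}

An eigenfunction $e$ of $-\sL_0$ is called \emph{undamped} if $\sigma(e)\nu$ is a constant multiple of $\nu$. We extend $e$ by zero to $\Omega$. Let $X_u$ be the closed span of $(\id,0)$ and of all $(e,\pm i\tau e)$, where $e$ is undamped with eigenvalue $\tau^2$. Put $X_d:=X_u^\perp$.

\begin{lem}\label{lem:split}
The spaces $X_u$ and $X_d$ are invariant, $T(t)$ is isometric on $X_u$, and the part $A_d$ of $A$ in $X_d$ has no spectrum on $i\R$.
\end{lem}

\begin{proof}
Let $A(w,v)=i\tau(w,v)$. Then $v=0$ in $\Of$ by \eqref{eq:diss}. If $\tau\ne0$, then \eqref{eq:res} gives $a(v,\Phi)=\tau^2(v,\Phi)$ for all $\Phi\in V$. This means that $v$ is zero or an undamped eigenfunction. If $\tau=0$, then $v$ is a rigid motion in $\Os$ with zero trace, so $v=0$ and $w\in\C\id$. The converse statements follow in the same way. Hence $X_u$ is the closed span of all eigenvectors with imaginary eigenvalue. Since $T(t)$ is contractive, these are also eigenvectors of $T(t)^*$, and the first two claims follow.

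A spectral value $i\tau$ of $A_d$ lies on the boundary of the spectrum. So there are unit vectors $(w_n,v_n)\in D(A_d)$ satisfying \eqref{eq:res} with $(g_n,f_n)\to0$. It suffices to find a convergent subsequence, since its limit would be an eigenvector in $X_d$. By \eqref{eq:diss}, $v_n\to0$ in $H^1(\Of)$.

If $\tau\neq0$, then $(v_n)$ is bounded in $V$, so a subsequence converges in $L^2(\Omega)$. Testing the difference of two equations \eqref{eq:res} with $v_n-v_m$ gives $a(w_n-w_m,w_n-w_m)\to0$. If $\tau=0$, then $v_n\to0$ in $V$ by Korn's inequality, and $a(w_n,\cdot)\to0$ in the dual of $V$. Hence the component of $w_n$ orthogonal to $\id$ tends to zero.
\end{proof}

If $\mathbf x=\mathbf x_u+\mathbf x_d$ is the corresponding decomposition, we put $E_\infty:=\frac12\|\mathbf x_u\|_X^2$. Then $E(t)-E_\infty=\frac12\|T(t)\mathbf x_d\|_X^2$.

\smallskip
A \emph{double normal} is a pair of distinct points $x,y\in\Gamma$ such that $x-y$ is normal to $\Gamma$ at both \emph{end points} $x$ and $y$. Equivalently, it is a critical point of $|x-y|$ on $\Gamma\times\Gamma$ off the diagonal.

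\begin{asu}\label{asu}
Every double normal $(x,y)$ is a nondegenerate critical point, and the line through $x$ and $y$ is nowhere tangent to $\Gamma$.
\end{asu}

Double normals stay away from the diagonal, so under this assumption there are only finitely many. The second condition always holds if $\Os$ is convex. By Proposition~\ref{prop:generic} the assumption holds for an open and dense set of solids.

\section{The Main Result}\label{sec:main}

Put $r(\tau):=\|(i\tau-A_d)^{-1}\|$. Complex conjugation shows that $r(-\tau)=r(\tau)$.

\begin{thm}\label{thm:main}
The following holds as $\tau\to\infty$.
\begin{enumerate}[(a)]
\item Under Assumption~\ref{asu}, $r(\tau)=O(\tau)$.
\item If $\Os$ is convex, or if some point of $\Gamma$ is not an end point of a double normal, then $r(\tau)=O(\tau^2)$.
\item For every solid there is a sequence $\tau\to\infty$ along which $r(\tau)\ge c\tau$ if $d\ge3$, and $r(\tau)\ge c\tau/\log\tau$ if $d=2$.
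\item If $\Os$ is a ball, there is a sequence $\tau\to\infty$ along which $r(\tau)\ge c\tau^2/(\log\tau)^3$.
\end{enumerate}
\end{thm}

To express this in terms of the energy, let $\sE(t)$ be the supremum of $E(t)-E_\infty$ over all $\mathbf x\in D(A)$ with $\|\mathbf x\|_X+\|A\mathbf x\|_X\le1$.

\begin{cor}\label{cor:main}
In the respective cases of Theorem~\ref{thm:main} we have
\begin{enumerate}[(a)]
\item $\sE(t)=O(t^{-2})$, and $E(t)-E_\infty=o(t^{-2})$ for each classical solution;
\item $\sE(t)=O(t^{-1})$, and $E(t)-E_\infty=o(t^{-1})$ for each classical solution;
\item $\limsup_{t\to\infty}t^2\sE(t)>0$ if $d\ge3$, and $\limsup_{t\to\infty}(t\log t)^2\sE(t)>0$ if $d=2$;
\item $\limsup_{t\to\infty}t(\log t)^3\sE(t)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
We use \cite[Thm.~2.4]{BT:10}. It states that for a bounded semigroup on a Hilbert space whose generator $A_d$ has no imaginary spectrum, $r(\tau)=O(|\tau|^\alpha)$ implies $\|T(t)A_d^{-1}\|=O(t^{-1/\alpha})$ and $\|T(t)\mathbf x\|=o(t^{-1/\alpha})$ for $\mathbf x\in D(A_d)$. This gives (a) and (b).

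For the lower bounds we argue as in \cite{BD:08}. If $\mathbf x\in D(A_d)$ and $\mathbf y=(i\tau-A)\mathbf x$, then $\mathbf x=e^{-i\tau t}T(t)\mathbf x+\int_0^te^{-i\tau s}T(s)\mathbf y\,ds$. Hence
\[
\|\mathbf x\|_X\le(1+\tau)\sqrt{2\sE(t)}\,\|\mathbf x\|_X+(1+t)\|\mathbf y\|_X .
\]
So $r(\tau)>2(1+t)$ implies $\sqrt{2\sE(t)}>(2+2\tau)^{-1}$. Now take for $t$ one quarter of the lower bound in Theorem~\ref{thm:main}.(c) or (d).
\end{proof}

The upper bounds are proved by contradiction. The next result removes the fluid from the problem. Here and in Section~\ref{sec:clamped} all objects depend on an index $n$, which we omit, and limits refer to $n\to\infty$.

\begin{prop}\label{prop:dec}
Let $\alpha\in\{1,2\}$ and $\tau\to\infty$. Let $\mathbf x\in D(A)$ satisfy $\|\mathbf x\|_X=1$ and $\|(i\tau-A)\mathbf x\|_X=o(\tau^{-\alpha})$. Then there are fields $Z\in C^\infty(\overline{\Os})$ vanishing on $\Gamma$ and scalar functions $\psi\in C^\infty(\Gamma)$ such that
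\[
G:=(\sL+\tau^2)Z\qquad\text{and}\qquad\eta:=\tau^{-1}\sigma(Z)\nu
\]
satisfy, for all $j\ge0$,
\begin{alignat}{3}
&\|Z\|_{H^j}=O(\tau^j),&\qquad&\|G\|_{H^j}=o(\tau^{j+1}),&\qquad&\|\eta\|_{H^j(\Gamma)}=O(\tau^j),\label{eq:Z}\\
&\|\eta-\psi\nu\|_\Gamma\to0,&&\|\psi\|_{H^j(\Gamma)}=O(\tau^{j/3}),&&\liminf\|\psi\|_\Gamma>0.\label{eq:psi}
\end{alignat}
If $\alpha=2$, each $\psi$ can be chosen constant. If $\Os$ is a ball and $\mathbf x\in X_d$, then $\la\eta,\nu\ra=0$.
\end{prop}

\begin{proof}
Write $\mathbf x=(w,v)$, $(i\tau-A)\mathbf x=(g,f)$ and $u:=v|_{\Of}$. Choose the representative of $g$ which is orthogonal to the rigid motions, and represent $w$ by $(v+g)/(i\tau)$. By Korn's inequality and \eqref{eq:diss},
\begin{equation}\label{eq:small}
\|g\|_{H^1}+\|f\|=o(\tau^{-1}),\qquad\|u\|_{H^1}=o(\tau^{-\alpha/2}).
\end{equation}
In particular $\|w\|_\tau\to1$. By \eqref{eq:res} we have $(\sL+\tau^2)w=-f-i\tau g$ in $\Os$. So the traction $h:=\sigma(w)\nu\in H^{-1/2}(\Gamma)$ is defined by Green's formula. Again by \eqref{eq:res},
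\begin{equation}\label{eq:h}
\la h,\Phi\ra=-b(u,\Phi)-(i\tau u-f,\Phi)_{\Of}
\end{equation}
for all divergence free $\Phi\in H^1(\Of)$ which vanish on $\partial\Omega$.

We call a sequence $\varphi$ on $\Gamma$ \emph{admissible} if $\|\varphi\|_\Gamma=O(1)$ and $\|\varphi\|_{H^1(\Gamma)}=O(\tau)$. Then $\|\varphi\|_{H^{1/2}(\Gamma)}=O(\tau^{1/2})$. For sequences in $H^{-1/2}(\Gamma)$ we write $h_1\sim h_2$ if $\la h_1-h_2,\varphi\ra\to0$ for every admissible $\varphi$.

\setcounter{step}{0}
\begin{step}
There is $Z$ satisfying \eqref{eq:Z} such that $\eta\sim h$ and $\liminf\|\eta\|_\Gamma>0$.
\end{step}

Let $y:=D_\tau(w|_\Gamma)$. Since $w|_\Gamma=(u+g)/(i\tau)$, we get $\|y\|_\tau=o(\tau^{-1})$ from \eqref{eq:Dtau} and \eqref{eq:small}. Then $w_0:=w-y$ belongs to $D(\sL_0)$, and
\[
F:=(\sL+\tau^2)w_0=-f-i\tau g-2\tau^2y\longrightarrow0\quad\text{in }L^2(\Os).
\]
For admissible $\varphi$, Green's formula and \eqref{eq:Dtau} give $|\la\sigma(y)\nu,\varphi\ra|\le\|y\|_\tau\|D_\tau\varphi\|_\tau\to0$. Thus $\sigma(y)\nu\sim0$.

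Let $\Pi$ be the spectral projection of $(-\sL_0)^{1/2}$ for $[\tau-1,\tau+1]$. Put $Z:=\tau\Pi w_0$ and $w_1:=(\Id-\Pi)w_0$. The spectral theorem gives $\|w_1\|_\tau\le\|F\|$, so $\|\sigma(w_1)\nu\|_\Gamma\to0$ by Lemma~\ref{lem:rellich}.(i). As $w=y+w_1+\tau^{-1}Z$, we obtain $\eta\sim h$ and $\tau^{-1}\|Z\|_\tau\to1$. The latter implies $\|Z\|^2\to\frac12$.

By elliptic regularity $\Pi:L^2\to H^j$ has norm $O(\tau^j)$. Since $G=\tau\Pi F$, the first two bounds in \eqref{eq:Z} follow. Lemma~\ref{lem:rellich}.(ii) now gives $\liminf\|\eta\|_\Gamma>0$.

Let $Y$ be a product of $j$ smooth vector fields on $\Gamma$, acting componentwise. Extend them to $\overline{\Os}$ so that they commute with the normal derivative near $\Gamma$. Then $YZ\in D(\sL_0)$, and $[\sL,Y]$ has order at most $j+1$. Hence $\|YZ\|_\tau+\|(\sL+\tau^2)YZ\|=O(\tau^{j+1})$. Lemma~\ref{lem:rellich}.(i) yields $\|Y\partial_\nu Z\|_\Gamma=O(\tau^{j+1})$, which is the third bound in \eqref{eq:Z}.

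\begin{step}
There are numbers $\gamma=O(1+\tau\|u\|_{H^1})$ such that $\eta\sim\gamma\nu-i\tau Bu$.
\end{step}

Take $\Phi=S\varphi$ with $\varphi\in H^{1/2}_*$ in \eqref{eq:h}. The field $u-S(u|_\Gamma)$ is divergence free and lies in $H^1_0(\Of)$, so $b(u,S\varphi)=\la N(u|_\Gamma),\varphi\ra$. Using \eqref{eq:B} we conclude that
\begin{equation}\label{eq:DtN}
h=-N(u|_\Gamma)-i\tau Bu+Bf+\gamma\nu\qquad\text{for some }\gamma\in\C.
\end{equation}
By \eqref{eq:small}, the first term is $o(\tau^{-1/2})$ in $H^{-1/2}(\Gamma)$ and the third tends to zero in $L^2(\Gamma)$. This proves the relation. Testing it with $\varphi=\nu$ gives the bound for $\gamma$.

\begin{step}
There is $\psi$ satisfying \eqref{eq:psi}, and it is constant if $\alpha=2$.
\end{step}

If $\alpha=2$, then $\tau\|u\|_{H^1}\to0$. So $\gamma$ is bounded and $\eta\sim\gamma\nu$. Testing with the admissible sequence $\eta-\gamma\nu$ shows that we can take $\psi=\gamma$.

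Let $\alpha=1$. By \eqref{eq:B} and \eqref{eq:small}, $\tilde h:=\gamma\nu-i\tau Bu$ is $o(\tau^{1/2})$ in $H^{3/2}(\Gamma)$. Let $Q$ be the spectral projection of $(1-\Delta_\Gamma)^{1/2}$ for $[0,\tau^{1/3}]$, acting componentwise. Testing with $(\Id-Q)\eta$ gives
\[
\|(\Id-Q)\eta\|_\Gamma^2\le\|(\Id-Q)\tilde h\|_\Gamma\|\eta\|_\Gamma+o(1)
\le C\tau^{-1/2}\|\tilde h\|_{H^{3/2}(\Gamma)}+o(1)\longrightarrow0 .
\]
Put $\psi:=\nu\cdot Q\eta$ and $\varphi:=Q\eta-\psi\nu$. Both are $O(\tau^{j/3})$ in $H^j(\Gamma)$, and it remains to show that the tangential field $\varphi$ tends to zero.

Extend $\varphi$ and $\nu$ constantly along the normals, let $\delta:=\tau^{-1/2}$, and define in $\Of$
\[
\Phi_l:=\sum_{m=1}^d\partial_m\bigl(\rho\,\zeta(\rho/\delta)\,(\varphi_l\nu_m-\varphi_m\nu_l)\bigr),\qquad l=1,\dots,d.
\]
By antisymmetry $\dv\Phi=0$. Moreover $\Phi|_\Gamma=\varphi$, and $\Phi$ is supported in $\{\rho<\delta\}$. Since $\delta\tau^{1/3}\le1$, we have $\|\Phi\|=O(\delta^{1/2})$ and $\|\nabla\Phi\|=O(\delta^{-1/2})$. Now \eqref{eq:h}, \eqref{eq:layer} and \eqref{eq:small} give
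\[
|\la h,\varphi\ra|\le C(\delta^{-1/2}+\tau\delta)\|u\|_{H^1}+C\|f\|\longrightarrow0.
\]
Therefore $\|\varphi\|_\Gamma^2=\la Q\eta,\varphi\ra=\la h,\varphi\ra+o(1)\to0$.

\begin{step}
If $\Os$ is a ball and $\mathbf x\in X_d$, then $\la\eta,\nu\ra=0$.
\end{step}

Let the ball be centred at $0$. Averaging over the orthogonal group defines a projection $\mathcal R$ onto the radial fields, which is symmetric with respect to $a$. Radial eigenfunctions of $\sL_0$ are undamped, and together with $\id$ they span a dense subspace of the radial fields in $H^1(\Os)$. So $\mathbf x\in X_d$ implies $a(\mathcal Rw,\mathcal Rw)=0$, that is, $\mathcal Rw=0$. Since $D_\tau$ and $\Pi$ commute with orthogonal transformations, also $\mathcal RZ=0$. Hence $\la\sigma(Z)\nu,\nu\ra=\la\sigma(\mathcal RZ)\nu,\nu\ra=0$.
\end{proof}

\section{Clamped Solids with Normal Traction}\label{sec:clamped}

In this section $Z$, $G$, $\eta$ and $\psi$ satisfy \eqref{eq:Z} and \eqref{eq:psi}, and $k:=\tau/c_p$. Passing to a subsequence, we assume that $|\psi|^2ds$ converges weakly to a measure $m\neq0$ on $\Gamma$. Both lemmas below rest on Green's formula
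\begin{equation}\label{eq:green}
\tau\la\eta,\Phi\ra=(G,\Phi)-\bigl(Z,(\sL+\tau^2)\Phi\bigr),\qquad\Phi\in C^\infty(\overline{\Os}).
\end{equation}
The oriented normal line at $x\in\Gamma$ has the Pl\"ucker coordinates
\[
P(x):=\bigl(\nu(x),\,x\wedge\nu(x)\bigr)\in\R^d\times\textstyle\bigwedge^2\R^d .
\]
We first show that each line carries the same mass in both orientations.

\begin{lem}\label{lem:even}
The image of $m$ under $P$ is an even measure. In particular, every point of $\supp m$ is an end point of a double normal.
\end{lem}

\begin{proof}
\setcounter{step}{0}
We compute all derivatives of $Z$ on $\Gamma$ and then use the symmetries of $\sL$.

\begin{step}
If $\beta$ is a multi-index, then in $L^2(\Gamma)$
\begin{equation}\label{eq:jets}
(ik)^{-|\beta|}\partial^\beta Z=
\begin{cases}
-ic_p^{-1}\nu^\beta\,\psi\nu+o(1)&\text{if $|\beta|$ is odd},\\
o(1)&\text{if $|\beta|$ is even}.
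\end{cases}
\end{equation}
\end{step}

Call a sequence on $\Gamma$ \emph{slow} if it is bounded in $L^2(\Gamma)$ and $o(\tau^l)$ in $H^l(\Gamma)$ for all $l\ge1$. Interpolation between \eqref{eq:Z} and \eqref{eq:psi} shows that $\eta-\psi\nu$ is slow, and hence so is $\eta$.

Use coordinates $y+\varrho\nu(y)$ near $\Gamma$ and put $z_j:=\tau^{-j}\partial_\varrho^jZ|_\Gamma$. Then $z_0=0$ and $z_1=M^{-1}\eta$ are slow. The operator $\sL-M(y)\partial_\varrho^2$ has order at most two and contains at most one derivative in $\varrho$. Apply $\tau^{-j-2}\partial_\varrho^j$ to $(\sL+\tau^2)Z=G$ at $\varrho=0$. This expresses $Mz_{j+2}+z_j$ as the sum of $\tau^{-j-2}\partial_\varrho^jG|_\Gamma$ and of terms
\[
\tau^{q-j-2}\,Y_qz_q,\qquad0\le q\le j+1,
\]
where $Y_q$ is a fixed differential operator on $\Gamma$ of order at most $j+2-q$.

Suppose that $z_0,\dots,z_{j+1}$ are slow. Then these terms are $o(\tau^l)$ in $H^l(\Gamma)$ for all $l\ge0$. The same holds for the term containing $G$, since $\|\partial_\varrho^jG\|_{H^l(\Gamma)}\le C\|G\|_{H^{j+l+1}}=o(\tau^{j+l+2})$. By induction all $z_j$ are slow and $z_{j+2}=-M^{-1}z_j+o(1)$. As $M\nu=c_p^2\nu$, we get
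\[
z_{2j}=o(1),\qquad z_{2j+1}=(-1)^jc_p^{-2j-2}\psi\nu+o(1).
\]
Since the $z_j$ are slow, $\tau^{-|\beta|}\partial^\beta Z|_\Gamma=\nu^\beta z_{|\beta|}+o(1)$. This proves \eqref{eq:jets}.

\begin{step}
$\int_\Gamma q(P(x))\,dm(x)=0$ for every monomial $q$ of odd degree.
\end{step}

The Lam\'e operator commutes with the generators $\partial_l$ of translations. It also commutes with the generators $Z\mapsto(Ex)\cdot\nabla Z-EZ$ of rotations, where $E$ is a skew matrix. These first order operators have scalar principal parts. Replacing $\nabla$ by $\nu(x)$ in the principal parts gives the components of $P(x)$.

Let $q$ have odd degree $j$, and let $J$ be the corresponding product of $j$ generators, multiplied by $(ik)^{-j}$. For $\Phi=JZ$ the right-hand side of \eqref{eq:green} equals $(G,JZ)-(Z,JG)$, which is $o(\tau)$ by \eqref{eq:Z}. By \eqref{eq:jets} we have $JZ=-ic_p^{-1}q(P)\psi\nu+o(1)$ in $L^2(\Gamma)$. Hence $\int_\Gamma q(P)|\psi|^2ds\to0$, as claimed.

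\smallskip
A compactly supported measure whose odd moments vanish is even. So for $x\in\supp m$ there is $y\in\supp m$ with $P(y)=-P(x)$. This means $\nu(y)=-\nu(x)$ and $(x-y)\wedge\nu(x)=0$, so $(x,y)$ is a double normal.
\end{proof}

A wave trapped by a nondegenerate double normal needs tangential frequencies of order $\tau^{1/2}$, whereas \eqref{eq:psi} allows only $\tau^{1/3}$. The next proof makes this precise.

\begin{lem}\label{lem:none}
Under Assumption~\ref{asu} there is no sequence satisfying \eqref{eq:Z} and \eqref{eq:psi}.
\end{lem}

\begin{proof}
\setcounter{step}{0}
Suppose there is one. By Lemma~\ref{lem:even} the support of $m$ is finite. So $m(\{x_0\})>0$ for an end point $x_0$ of a double normal. Let $\ell_0$ be the line through $x_0$ with direction $\nu_0:=\nu(x_0)$.

Since $\ell_0$ is nowhere tangent to $\Gamma$, there are neighbourhoods $U'\Subset U$ of $\ell_0\cap\Gamma$ in $\Gamma$ and a small cap $\Sigma\subset\mathbb S^{d-1}$ around $\nu_0$ such that $|\nu(x)\cdot\theta|\ge c$ on $U\times\Sigma$. Choose a coordinate ball $U_0\Subset U'$ around $x_0$. If $U_0$ and $\Sigma$ are small enough, then
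\begin{equation}\label{eq:nonpar}
x-y\text{ is not parallel to }\theta\quad\text{for }x\in\Gamma\setminus U',\ y\in\overline{U_0},\ \theta\in\overline\Sigma,
\end{equation}
and the change of variables in Step~2 below is possible. Take $\kappa\in C_c^\infty(\Sigma)$ equal to $1$ near $\nu_0$. Take $\chi,\chi_0\in C_c^\infty(U_0)$ such that $\chi\ge0$, $\chi(x_0)=1$, and $\chi_0=\kappa\circ\nu=1$ near $\supp\chi$. Define
\[
K(x):=\Bigl(\frac k{2\pi}\Bigr)^{d-1}\int_{\mathbb S^{d-1}}\theta\,\kappa(\theta)e^{ikx\cdot\theta}d\theta,\qquad
\Phi(x):=\int_\Gamma K(x-y)\chi(y)\psi(y)\,ds(y).
\]
As a superposition of longitudinal plane waves, $\Phi$ solves $(\sL+\tau^2)\Phi=0$ in $\R^d$.

\begin{step}
$\la\Phi,\psi\nu\ra\to0$.
\end{step}

The mixed Hessian of $x\cdot\theta$ on $\Gamma\times\mathbb S^{d-1}$ is nondegenerate where $\nu(x)\cdot\theta\ne0$. Consider the operators with kernel $k^{(d-1)/2}e^{\pm ikx\cdot\theta}$ times a fixed function in $C_c^\infty(U\times\Sigma)$. By H\"ormander's theorem on nondegenerate oscillatory integrals \cite[Sect.~IX.1.1]{Ste:93}, they are bounded between $L^2(\Gamma)$ and $L^2(\mathbb S^{d-1})$, uniformly in $k$. Therefore
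\[
\Phi(x)=k^{(d-1)/2}\int\theta\,\omega(\theta)e^{ikx\cdot\theta}d\theta,\qquad
\supp\omega\subset\supp\kappa,\quad\|\omega\|_{L^2}=O(1),
\]
and $\Phi$ is bounded in $L^2(U')$. On $\Gamma\setminus U'$ it tends to zero uniformly, by \eqref{eq:nonpar} and integration by parts in $\theta$. Plancherel's theorem on the hyperplanes orthogonal to $\nu_0$ shows that $\Phi$ is bounded in $L^2(\Os)$. Now \eqref{eq:green} gives $\la\eta,\Phi\ra=\tau^{-1}(G,\Phi)\to0$, and the claim follows from \eqref{eq:psi}.

\begin{step}
$\la\chi_0\Phi,\psi\nu\ra\to\int_\Gamma\chi\,dm>0$.
\end{step}

Let $x=\gamma(s)$ and $y=\gamma(t)$ parametrize $U_0$. Then $(x-y)\cdot\theta=(s-t)\cdot\xi$, where
\[
\xi:=\int_0^1D\gamma\bigl(t+\varrho(s-t)\bigr)^{T}\theta\,d\varrho .
\]
For small $U_0$ and $\Sigma$, the map $\theta\mapsto\xi$ is a diffeomorphism of $\Sigma$ onto its image for all $s,t$. Hence
\[
(\chi_0\,\nu\cdot\Phi)(\gamma(s))=\Bigl(\frac k{2\pi}\Bigr)^{d-1}\iint e^{ik(s-t)\cdot\xi}\,q(s,t,\xi)\,\psi(\gamma(t))\,dt\,d\xi
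\]
with an amplitude $q\in C_c^\infty$ independent of $k$.

For $s=t$ the value $\xi=0$ corresponds to $\theta=\nu(\gamma(s))$. There the Jacobian of $\theta\mapsto\xi$ equals the density of the surface measure. Thus $q(s,s,0)=\chi(\gamma(s))$. Write $q(s,t,\xi)=q(s,t,0)+\xi\cdot q_1(s,t,\xi)$ and integrate by parts in $t$ in the second term. All derivatives of $q_1$ are bounded, so the Calder\'on--Vaillancourt theorem gives
\[
\|\chi_0\,\nu\cdot\Phi-\chi\psi\|_\Gamma\le Ck^{-1}\|\psi\|_{H^1(\Gamma)}\longrightarrow0 .
\]

\begin{step}
$\la(1-\chi_0)\Phi,\psi\nu\ra\to0$.
\end{step}

Stationary phase on the sphere gives $K(x)=k^{(d-1)/2}\sum_\pm e^{\pm ik|x|}K_\pm(x,k)$. Here all $x$-derivatives of $K_\pm$ are bounded on compact subsets of $\R^d\setminus\{0\}$, uniformly in $k\ge1$. So we have to estimate
\[
k^{(d-1)/2}\iint_{\Gamma\times\Gamma}e^{\pm ik|x-y|}q_\pm(x,y)\,ds(x)\,ds(y),
\]
where $q_\pm$ vanishes in a fixed neighbourhood of the diagonal and $\|q_\pm\|_{H^j}=O(k^{j/3})$ by \eqref{eq:psi}.

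Use a fixed partition of unity. Away from the critical points of $|x-y|$, each integration by parts gains a factor $k^{-2/3}$, so these pieces tend to zero. Near a critical point, the Morse lemma turns the phase into a constant plus a nondegenerate quadratic form on $\R^{2d-2}$. The new amplitude $q$ obeys the same bounds. By Parseval's formula the integral is at most $Ck^{-(d-1)}\|\hat q\|_{L^1}$. The Cauchy--Schwarz inequality gives
\[
\|\hat q\|_{L^1}\le Ck^{(d-1)/3}\bigl(\|q\|_{L^2}+k^{-d/3}\|q\|_{H^d}\bigr)=O(k^{(d-1)/3}).
\]
Including the factor $k^{(d-1)/2}$, such a piece is $O(k^{-(d-1)/6})$.

\smallskip
The three steps contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(a) and (b)]
Let $\alpha=1$ in case (a) and $\alpha=2$ in case (b). We claim that
\begin{equation}\label{eq:apriori}
\|\mathbf x\|_X\le C\tau^\alpha\|(i\tau-A)\mathbf x\|_X\qquad\text{for large }\tau.
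\end{equation}
Here $\mathbf x\in D(A_d)$ if $\Os$ is a ball, and $\mathbf x\in D(A)$ is arbitrary otherwise. If the claim fails, Proposition~\ref{prop:dec} applies. In case (a) this contradicts Lemma~\ref{lem:none}.

In case (b) the functions $\psi$ are constant, so $m$ is a positive multiple of the surface measure. By Lemma~\ref{lem:even}, every point of $\Gamma$ is an end point of a double normal. Hence we are left with the case of a convex solid.

For $x\in\Gamma$ let $x'$ be the second point of $\Gamma$ on the normal line at $x$. The intersection is transversal, so $x'$ depends smoothly on $x$. Each pair $(x,x')$ is a critical point of the distance, so $|x-x'|$ is constant. Thus $\Os$ has constant width. Moreover, Lemma~\ref{lem:even} shows that the image of the surface measure under $\nu$ is even. This image determines a convex body up to translation \cite[Thm.~8.1.1]{Sch:14}, so $\Os$ is centrally symmetric. A centrally symmetric body of constant width is a ball.

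For a ball, $\la\eta,\nu\ra=0$ forces the constants $\psi$ to tend to zero. This contradicts \eqref{eq:psi}.
\end{proof}

\begin{rem}
By \eqref{eq:apriori}, the space $X_u$ is finite dimensional in cases (a) and (b) unless $\Os$ is a ball. This agrees with the theorem of Berenstein and Yang \cite{BY:87} on Schiffer's overdetermined problem, which concerns exact eigenfunctions.
\end{rem}

\section{Optimality and Examples}\label{sec:ex}

Both lower bounds come from the following test.

\begin{lem}\label{lem:test}
Let $\tau,\delta>0$, and let $\Phi\in V$ be orthogonal in $L^2$ to all undamped eigenfunctions. Suppose that $\|\Phi\|_{H^1(\Of)}\le\delta$ and
\[
|a(v,\Phi)-\tau^2(v,\Phi)_\Omega|\le\tau\delta\,\|v\|_{H^1(\Of)}\qquad\text{for all }v\in V.
\]
Then $r(\tau)\ge c\,\delta^{-2}\|\Phi\|^2$.
\end{lem}

\begin{proof}
We have $(0,\Phi)\in X_d$. Let $(w,v):=(i\tau-A_d)^{-1}(0,\Phi)$. By \eqref{eq:res} and \eqref{eq:diss},
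\[
\|\Phi\|^2=\frac{a(v,\Phi)-\tau^2(v,\Phi)}{i\tau}+b(v,\Phi)
\le C\delta\|v\|_{H^1(\Of)}\le C\delta\,r(\tau)^{1/2}\|\Phi\|.\qedhere
\]
\end{proof}

\subsection{Arbitrary Solids}

We find clamped eigenfunctions with rapidly oscillating traction by averaging. The almost orthogonality \eqref{eq:bessel} is known for the Dirichlet Laplacian, see \cite{BH:11}.

\begin{proof}[Proof of Theorem~\ref{thm:main}.(c)]
Choose an orthonormal basis $(e_j)$ of eigenfunctions of $-\sL_0$, with eigenvalues $\tau_j^2$, such that each $e_j$ is either undamped or orthogonal to all undamped eigenfunctions. Put $\eta_j:=\tau_j^{-1}\sigma(e_j)\nu$.

Let $s\ge1$ and apply Lemma~\ref{lem:rellich}.(i) with $\tau=s$ to $z=\sum_{\tau_j\in[s,s+1]}c_j\tau_j^{-1}e_j$. This gives $\|\sum c_j\eta_j\|_\Gamma^2\le C\sum|c_j|^2$. In particular $\|\eta_j\|_\Gamma\le C$, and by duality
\begin{equation}\label{eq:bessel}
\sum_{\tau_j\in[s,s+1]}|\la\eta_j,\varphi\ra|^2\le C\|\varphi\|_\Gamma^2\qquad\text{for all }\varphi\in L^2(\Gamma).
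\end{equation}

On $H_0^1(\Os)$ the form $a$ is comparable to the Dirichlet integral. By the min--max principle and Weyl's law there is $C_0$ such that the cardinality of $I_s:=\{j:s\le\tau_j\le C_0s\}$ is comparable to $s^d$ for large $s$. Expand $\eta_j$ in eigenfunctions of $(1-\Delta_\Gamma)^{1/2}$. The eigenvalues $\omega_l$ of this operator satisfy $\#\{l:\omega_l\le s\}\le Cs^{d-1}$. Using \eqref{eq:bessel} for $\omega_l\le s$, we get
\[
\sum_{j\in I_s}\|\eta_j\|_{H^{-1/2}(\Gamma)}^2\le Cs\sum_{\omega_l\le s}\omega_l^{-1}+Cs^{d-1}\le Cs^{d-1}\Lambda(s),
\]
where $\Lambda(s)=1$ if $d\ge3$ and $\Lambda(s)=\log s$ if $d=2$. So some $j\in I_s$ satisfies $\|\eta_j\|^2_{H^{-1/2}(\Gamma)}\le C\Lambda(s)/s$.

If $e_j$ were undamped, then $\eta_j=\gamma\nu$ with $|\gamma|\ge c$ by Lemma~\ref{lem:rellich}.(ii). This is impossible for large $s$. Since $a(v,e_j)-\tau_j^2(v,e_j)=\tau_j\la v,\eta_j\ra$, Lemma~\ref{lem:test} applies with $\Phi=e_j$, $\tau=\tau_j$ and $\delta^2=C\Lambda(s)/s$.
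\end{proof}

\subsection{The Ball}

Here we join a longitudinal wave in the solid to a potential flow in the fluid. The container $\Omega$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:main}.(d)]
A parabolic rescaling changes only $\lambda$ and $\mu$, so let $\Os$ be the unit ball. Fix $1<R<R'$ with $\{|x|\le R'\}\subset\Omega$. Let $Y$ be a real spherical harmonic of large degree $\ell$ with $\|Y\|_\Gamma=1$, and put $n:=\ell+\frac d2-1$. By Sturm's comparison theorem, the Bessel function $J_{n-1}$ has a zero $k\in[R^\ell,R^\ell+4]$. Then $J_n(k)\ne0$. Let $\tau:=c_pk$ and
\[
\phi(x):=|x|^{1-d/2}\,\frac{J_n(k|x|)}{J_n(k)}\,Y\Bigl(\frac x{|x|}\Bigr)\quad(|x|\le1),\qquad
\pi(x):=|x|^{2-d-\ell}\,Y\Bigl(\frac x{|x|}\Bigr)\quad(|x|\ge1).
\]
Then $\Delta\phi=-k^2\phi$ and $\Delta\pi=0$. The identity $(t^nJ_n(t))'=t^nJ_{n-1}(t)$ shows that $\phi$ and $\pi$ have the same Cauchy data on $\Gamma$. Hence $\nabla^2\phi-\nabla^2\pi=-k^2Y\,\nu\otimes\nu$ on $\Gamma$, and
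\begin{equation}\label{eq:ball}
(\sL+\tau^2)\nabla\phi=0\ \text{ in }\Os,\qquad
\sigma(\nabla\phi)\nu=-\tau^2Y\nu+2\mu(\nabla^2\pi)\nu\ \text{ on }\Gamma .
\end{equation}
Lommel's integral $2\int_0^1J_n(kt)^2t\,dt=J_n(k)^2-J_{n-1}(k)J_{n+1}(k)$ gives $\|\phi\|^2=\frac12$. Therefore
\[
\|\nabla\phi\|^2=\tfrac12k^2-(\ell+d-2)\ge c\tau^2 .
\]
Moreover $\|\nabla^2\pi\|_\Gamma\le C\ell^2$, and by homogeneity $\|\pi\|_{H^2(\Of)}\le C\ell^{3/2}$.

Let $\chi$ be a smooth radial function which equals $1$ for $|x|\le R$ and $0$ for $|x|\ge R'$. Then $\Delta(\chi\pi)$ vanishes outside the shell $\{R<|x|<R'\}$, has mean zero, and has $L^2$-norm at most $C\ell R^{-\ell}$. By Bogovski\u\i's theorem \cite[Thm.~III.3.1]{Gal:11} it is the divergence of a field $\Psi$ in $H^1_0$ of the shell with $\|\Psi\|_{H^1}\le C\ell R^{-\ell}\le C\ell/\tau$.

Define $\Phi:=\nabla\phi$ in $\Os$ and $\Phi:=\nabla(\chi\pi)-\Psi$ in $\Of$. Then $\Phi\in V$ and $\|\Phi\|_{H^1(\Of)}\le C\ell^{3/2}$. For $v\in V$ we have $(v,\nabla(\chi\pi))_{\Of}=-\la v,Y\nu\ra$. Together with \eqref{eq:ball} this gives
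\[
|a(v,\Phi)-\tau^2(v,\Phi)_\Omega|=\bigl|2\mu\la v,(\nabla^2\pi)\nu\ra+\tau^2(v,\Psi)\bigr|\le C\tau\ell\,\|v\|_{H^1(\Of)} .
\]

If $e$ is an undamped eigenfunction, then $e-\mathcal Re$ has zero traction, so it vanishes by Lemma~\ref{lem:rellich}.(ii). Thus $e$ is radial and orthogonal to $\Phi$. Lemma~\ref{lem:test} with $\delta=C\ell^{3/2}$ gives $r(\tau)\ge c\tau^2\ell^{-3}$. The claim follows since $\ell\le C\log\tau$.
\end{proof}

\subsection{Ellipsoids and Generic Solids}

\begin{cor}
If $\Os$ is an ellipsoid with distinct semi-axes $a_1,\dots,a_d$, then every classical solution satisfies $E(t)-E_\infty=o(t^{-2})$.
\end{cor}

\begin{proof}
The double normals are the axes. At the first axis we use $x_j,y_j$ with $j\ge2$ as coordinates. The quadratic part of $|x-y|^2$ is then
\[
\sum_{j\ge2}\bigl((1-2q_j)(x_j^2+y_j^2)-2x_jy_j\bigr),\qquad q_j:=a_1^2/a_j^2 .
\]
The $j$-th block has determinant $4q_j(q_j-1)\ne0$. The other axes are treated alike, so Assumption~\ref{asu} holds.
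\end{proof}

Thus an arbitrarily small deformation of the ball can double the exponent.

\begin{prop}\label{prop:generic}
The solids satisfying Assumption~\ref{asu} form a set which is open in the $C^2$-topology and dense in the $C^\infty$-topology.
\end{prop}

\begin{proof}
Under $C^2$-small perturbations the double normals stay uniformly away from the diagonal. So openness follows from the implicit function theorem.

For density, replace $\Gamma$ by its image under $\id+F$, where $F$ is a small polynomial vector field of degree at most $5$. The values and first derivatives of such fields at three distinct points can be varied independently.

Varying $DF(x)$ and $DF(y)$ shows that the $2(d-1)$ equations for a double normal have surjective differential with respect to $F$. By the parametric transversality theorem, all double normals are nondegenerate for almost every $F$.

If the line of a double normal is tangent at a point $z$, then $z\ne x,y$ and $d$ further equations hold: $d-1$ for the incidence and one for the tangency. Varying also $F(z)$ and $DF(z)$ shows that all $3(d-1)+1$ equations are independent. Since $(x,y,z)$ has only $3(d-1)$ coordinates, there is no solution for almost every $F$.
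\end{proof}

\section{Conclusion}

Splitting \eqref{eq:fsi} into the clamped solid and the boundary relation \eqref{eq:DtN} isolates the only mechanism that can make the decay slower than $t^{-2}$, namely longitudinal waves on double normals. For the optimal exponent
\[
\vartheta:=\sup\{s:\sE(t)=O(t^{-s})\}
\]
Corollary~\ref{cor:main} gives
\[
\vartheta\le2\ \text{ for every solid},\qquad
\vartheta=2\ \text{ for generic solids},\qquad
\vartheta=1\ \text{ for the ball},
\]
and $\vartheta\ge1$ for every convex solid. For generic solids in dimension $d\ge3$ the rate $t^{-2}$ itself is sharp. In the plane, and for the ball, our upper and lower bounds differ by logarithmic factors. We have not determined $\vartheta$ for the other solids which violate Assumption~\ref{asu}.

\end{document}
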